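\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\maf}{{\sc MAF}\xspace}

\title{A 3/2-approximation algorithm for\\ nonbinary agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maximum Agreement Forest problem (\maf), the taxa of two rooted phylogenetic trees have to be divided into as few sets as possible, such that the trees agree on each set and the sets span edge-disjoint subtrees. In the nonbinary version the outdegrees are unrestricted, and agreement means having a common refinement. Van Iersel, Kelk, Leki\'c and Stougie gave a 4-approximation for this version, which Whidden, Beiko and Zeh improved to a 3-approximation. We give a deterministic polynomial-time $3/2$-approximation. The algorithm divides both trees into pieces of bounded size without refining any vertex, and then rounds a linear program that describes how the forest meets these pieces.
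\end{abstract}

\section{Introduction}

\emph{Background.} Trees inferred from different genes of the same species often disagree. A standard measure of this disagreement is the number of rooted Subtree Prune and Regraft (rSPR) moves that separate the trees. Inferred trees also tend to have vertices with many children, at places where the data do not determine the order of branching. Such \emph{soft polytomies} should not count as disagreement. The rSPR distance of two nonbinary trees is therefore defined as the minimum over their binary refinements.

\emph{Approximating Maximum Agreement Forests.} Agreement forests go back to Hein et al.~\cite{hein}, and Bordewich and Semple~\cite{BS} proved that they characterise the rSPR distance. The problem \maf of finding one with the fewest components is APX-hard already for binary trees~\cite{RSW}. For binary trees the approximation ratio has gone from~5~\cite{bonet} via~3~\cite{BMS,RSW} to~2. The ratio~2 was obtained by Schalekamp, van Zuylen and van der Ster using linear programming duality (see Olver et al.~\cite{olver} for the full version), and by Chen, Harada and Wang~\cite{CHW}. A recent overview is given in~\cite{shi}.

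For nonbinary trees, van Iersel, Kelk, Leki\'c and Stougie~\cite{IKLS} gave a 4-approximation. Whidden, Beiko and Zeh~\cite{WBZ} lowered the ratio to~3, which is the best published ratio that we know for this problem. Both algorithms repeatedly make a few cuts, at least one of which is justified by an optimal solution.

In this article we obtain the ratio $3/2$ for two trees with arbitrary outdegrees. The constants in the running time are very large, so this is a result about approximability rather than a practical method.

\emph{Approach.} We first reduce the number of leaves to a constant times the optimum. A binary tree could then be cut into parts of bounded size at negligible cost. A vertex with many children is an obstacle, because many components of the forest may be rooted there, and any fixed refinement of the vertex may break a large fraction of them. We keep such vertices intact, as \emph{hubs}, and only bound the size of the \emph{pieces} that hang from them. A linear program provides a distribution over local solutions for every small connected set of pieces. We divide the pieces into groups, sample each group independently, and repair the conflicts. A component can leave a piece only through its top edge. The capacities of these edges give a fractional matching, which tells us how to choose the groups.

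Several ingredients have earlier origins. Our reduction rules are variants of the subtree and chain reductions of~\cite{AS,BS,LS}. A linear kernel for nonbinary \maf is due to Collins~\cite{collins}; we prove the version that we need in order to be self-contained. Linear programs for binary \maf are studied in~\cite{olver}. Ours uses local distributions in the manner of Sherali and Adams~\cite{SA}, and our random threshold is in the spirit of the multiway cut rounding of~\cite{CKR}. That components with the same root in both trees can be merged was observed in~\cite{IKLS}.

\section{Preliminaries and statement of results}

A \emph{tree} on a finite set~$X$ is a rooted tree with leaf set~$X$ in which each non-leaf vertex has at least two children. Edges point away from the root. The set of leaves below a vertex is its \emph{cluster}. For nonempty $A\subseteq X$, we write $T(A)$ for the smallest subtree of~$T$ containing~$A$. Suppressing its vertices with a single child gives~$T|A$. A \emph{refinement} of~$T$ is a tree on~$X$ that has all clusters of~$T$. We write $x_+=\max\{x,0\}$.

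Let $T_1,T_2$ be trees on~$X$. A set $A\subseteq X$ is \emph{compatible} if $T_1|A$ and $T_2|A$ have a common refinement. This holds precisely if any two of their clusters are nested or disjoint. Equivalently, no three leaves of~$A$ are resolved as $ab|c$ in one tree and as $ac|b$ in the other, where $ab|c$ means that some cluster contains $a$ and~$b$ but not~$c$. Subsets of compatible sets are compatible.

An \emph{agreement forest} is a partition~$\cF$ of~$X$ into compatible sets, called \emph{components}, such that for $i=1,2$ the subtrees $T_i(A)$, $A\in\cF$, are pairwise edge-disjoint. This is the definition used in~\cite{IKLS}.

{\bf Problem:} Nonbinary \maf\\
{\bf Instance:} Trees $T_1$ and $T_2$ on the same set~$X$.\\
{\bf Solution:} An agreement forest~$\cF$.\\
{\bf Objective:} Minimize $|\cF|-1$.

Throughout, $n=|X|$ and $k$ is the minimum number of \emph{components}, so that the optimal value is $k-1$.

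\begin{observation}\label{obs:cluster}
Let $A$ be compatible and let $F$ be a cluster of $T_1|A$ or of $T_2|A$. Then, for $j=1,2$, no edge of $T_j(F)$ has a leaf of $A\setminus F$ below it.
\end{observation}

Indeed, the leaves of~$A$ below such an edge form a cluster that meets~$F$ without containing it, and which therefore lies inside~$F$. In particular we can \emph{cut} any edge of either tree: if a component uses the edge, we split it into the leaves below the edge and the others. The result is an agreement forest with at most one more component.

The next four sections prove the following theorem.

\begin{theorem}\label{thm:main}
Nonbinary \maf has a deterministic polynomial-time $3/2$-approximation.
\end{theorem}

The proof gives the ratio $3/2-10^{-9}$, so $3/2$ is not the threshold of approximability. After a new leaf is attached above the root of both trees, the optimal value of \maf equals the rSPR distance~\cite{BS,WBZ}. This gives the following.

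\begin{corollary}
The minimum rSPR distance between binary refinements of two given trees can be approximated within a factor $3/2$ in polynomial time.
\end{corollary}

\section{Reducing the number of leaves}

Deleting a leaf from both trees never increases~$k$. We call a leaf~$y$ \emph{redundant} if any agreement forest on $X\setminus\{y\}$ can be turned, in polynomial time, into one on~$X$ with no more components. If $y$ and~$y'$ are siblings in both trees, then $y$ is redundant, since it can be added to the component of~$y'$.

A sequence $Y=(y_1,\dots,y_r)$ of distinct leaves is a \emph{chain} if the following hold for $i=1,2$.
\begin{itemize}
\item In~$T_i$, the parent of $y_{j+1}$ is equal to, or an ancestor of, the parent of~$y_j$.
\item Let $\pi_i$ be the path in~$T_i$ from the parent of~$y_r$ to the parent of~$y_1$. Every child of an inner vertex of~$\pi_i$ lies on~$\pi_i$ or in~$Y$.
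\end{itemize}
Call $\pi_i$ \emph{nontrivial} if it has an edge. The chain is \emph{long} if some $\pi_i$ is nontrivial and $Y$ has five leaves, the \emph{witnesses}, whose parents are distinct inner vertices of every nontrivial~$\pi_i$.

\begin{lemma}\label{lem:chain}
The first leaf of a long chain is redundant.
\end{lemma}
\begin{proof}
The clusters of $T_i|Y$ are singletons or initial segments, so $Y$ is compatible. A set disjoint from~$Y$ uses either all edges of~$\pi_i$ or none. Note that $y_1$ is not a witness, and take an agreement forest on $X\setminus\{y_1\}$.

Suppose first that the witnesses lie in five different components. A component that contains a witness and a leaf outside~$Y$ uses the first or the last edge of a fixed nontrivial~$\pi_i$. Hence at least three components are contained in~$Y$. Remove $Y$ from all components, cut one edge of each nontrivial~$\pi_i$, and add $Y$ as a component. This gives an agreement forest, and the number of components changes by at most $-3+2+1=0$.

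Otherwise some component~$A$ contains witnesses $a$ and~$a'$, with $a$ before~$a'$ in the chain. Move all of~$Y$ into~$A$. Since $A$ already used an edge of each nontrivial~$\pi_i$, the other components now avoid these paths. So edge-disjointness is preserved.

It remains to see that $A\cup Y$ is compatible. Let $o,o'\in A\setminus Y$ and let $y,y'\in Y$. If a tree resolves $\{y,o,o'\}$, then it resolves $\{a,o,o'\}$ in the corresponding way. If $y$ comes before~$y'$ and a tree resolves $\{y,y',o\}$, then it resolves $\{a,a',o\}$ in the corresponding way. Both statements are immediate when $\pi_i$ is trivial. Otherwise they hold because each leaf outside~$Y$ is below all edges of~$\pi_i$ or below none, while $a$ and~$a'$ hang from distinct inner vertices. A conflicting triple in $A\cup Y$ would therefore give one in~$A$.
\end{proof}

\begin{lemma}\label{lem:kernel}
By repeatedly deleting redundant leaves we can, in polynomial time, reach an instance with $n\le 223k$.
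\end{lemma}
\begin{proof}
Delete leaves until no two leaves are siblings in both trees and there is no long chain with at most 37 leaves. Exhaustive search does this in polynomial time.

Consider an optimal forest. A vertex of~$T_i$ is \emph{special} for a component~$A$ if its entering edge is in $T_i(A)$ but one of its outgoing edges is not. Starting with that outgoing edge and descending as long as the edges are unused, we find the root of the subtree of another component, possibly at the special vertex itself. The special vertex is the first vertex at or above this root whose entering edge is used. So each tree has at most~$k$ special vertices.

Fix a component~$A$ with $|A|\ge2$, and suppose that it has $d$ special vertices in the two trees together. Let $T$ be a binary common refinement of $T_1|A$ and $T_2|A$, and identify its vertices with their clusters. For each special vertex of~$A$, colour red the vertex of~$T$ formed by the leaves of~$A$ below it. Note that a non-leaf vertex of $T_i(A)$ with only one leaf of~$A$ below it is special.

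If $y,y'$ are sibling leaves of~$T$ and $y$ is not red, then the parent of~$y$ in each~$T_i$ is an ancestor of~$y'$. If neither were red, they would thus be siblings in both trees. So at most~$d$ vertices of~$T$ have two leaf children, and consequently at most~$d$ non-leaf vertices have none. Call a vertex \emph{plain} if it has exactly one leaf child, and neither the vertex nor this child is red. At most $3d$ non-leaf vertices are not plain.

Suppose that $v_1,\dots,v_r$ are plain and that each $v_j$ is a child of~$v_{j+1}$. We claim that their leaf children $y_1,\dots,y_r$ form a chain. In~$T_i$, the parent of~$y_j$ has all of~$v_j$ below it, which gives the first condition. The leaves of~$A$ below an inner vertex of~$\pi_i$ form one of $v_1,\dots,v_{r-1}$, so this inner vertex is not special. Below each of its children off~$\pi_i$, the leaves of~$A$ therefore form a cluster of~$T$ contained in $\{y_2,\dots,y_r\}$. This cluster is a single leaf. As that leaf is not red, it is the child itself. This proves the claim.

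Suppose that $r=37$. If seven consecutive $y_j$ are siblings in one tree, then they have distinct parents in the other and form a long chain. If not, the whole chain is long, with witnesses $y_7,y_{13},y_{19},y_{25},y_{31}$. Hence $r\le36$. Every maximal run of plain vertices lies directly above a non-leaf vertex that is not plain. Counting the non-leaf vertices of~$T$ gives $|A|-1\le 37\cdot 3d$. Summing over the components, $n\le k+111\cdot 2k$.
\end{proof}

\section{A linear program for nonbinary MAF}

Fix the constants $K=10^{10}$ and $R=4K^3$.

\subsection{Hubs, pieces and atoms}

Process each~$T_i$ from the leaves upwards. A vertex becomes a \emph{hub} if it is the root, or if more than~$K$ leaves can be reached from it without passing through an earlier hub. There are at most $n/K$ hubs besides the root. Removing the edges that enter hubs divides $T_i$ into parts, each rooted at a hub. In this way each leaf belongs to one hub of each tree. If all leaves of~$A$ belong to the same hub of~$T_i$, then $T_i^+(A)$ denotes the smallest subtree containing $A$ and this hub.

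A \emph{piece} consists of a remaining edge that leaves a hub, called its \emph{top edge}, and everything below this edge in the same part. We ignore pieces without leaves, and we also use the name of a piece for its set of leaves. A piece has at most~$K$ leaves.

An \emph{atom} is a nonempty intersection $C=P\cap Q$ of a piece~$P$ of~$T_1$ and a piece~$Q$ of~$T_2$. Two atoms are in the same \emph{class} if they belong to the same hub in both trees. Let $G$ be the bipartite graph whose vertices are the pieces and whose edges are the atoms. It has at most $2n$ vertices and maximum degree at most~$K$.

A \emph{state} of an atom is a partition of it into compatible sets, called \emph{fragments}, of which at most one carries \emph{flag}~1 and at most one other carries \emph{flag}~2. Flag~$i$ will mean that the fragment has the top edge of its piece of~$T_i$ to itself.

A \emph{configuration} of a piece~$Q$ of~$T_2$ gives a state to each atom in~$Q$ and partitions the fragments with flag~1 into \emph{trunks}. Each trunk is \emph{marked} or \emph{unmarked}, and is identified with the union of its fragments. We require the following.
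\begin{enumerate}
\item[(a)] Each trunk is compatible and lies within one class. An unmarked trunk has at least two fragments.
\item[(b)] The following subtrees are pairwise edge-disjoint: $T_2(A)$ for each unflagged fragment or unmarked trunk~$A$, and $T_2^+(A)$ for each fragment with flag~2 or marked trunk~$A$.
\end{enumerate}
Configurations of the pieces of~$T_1$ are defined by exchanging 1 and~2. Configurations of several pieces are \emph{consistent} if they give the same state to each shared atom.

A fragment of a trunk~$B$ of~$Q$ is a cluster of $T_1|B$. So Observation~\ref{obs:cluster} has the following consequence.

\begin{observation}\label{obs:remove}
Condition (b) remains true if any fragments are taken out of their trunks and treated as unflagged.
\end{observation}

\subsection{The relaxation}

For each connected set~$W$ of at most~$R$ vertices of~$G$, the linear program has a probability distribution $\mu_W$ over the consistent choices of configurations for the pieces in~$W$. Its marginal on each piece $P\in W$ must be $\mu_{\{P\}}$. For each class~$\gamma$ there is a variable $z_\gamma\in[0,1]$, subject to
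\begin{equation}\label{eq:z}
z_\gamma\ \ge\ \Pr\nolimits_{\mu_W}[\text{some piece in $W$ has a marked trunk in }\gamma]\qquad\text{for all }W.
\end{equation}
The state of an atom $C=P\cap Q$ then has the same distribution under $\mu_{\{P\}}$ and $\mu_{\{Q\}}$. For this distribution, let $t_i(C)$ be the probability that flag~$i$ occurs, and let $1+V(C)$ be the expected number of fragments. We omit the argument~$C$ when it is clear, and put
\[
\tau=t_1+t_2,\qquad L=1+V-\tau,\qquad \bar V=\min\{V,\tau\}.
\]
Thus $L$ is the expected number of unflagged fragments. Let $U$ be the expected number of unmarked trunks, summed over all pieces. The objective is to minimize
\[
\Lambda=\sum_C L(C)+U+\sum_\gamma z_\gamma .
\]
There are $O(n)$ sets~$W$, each with a bounded number of choices. So the program can be solved in polynomial time. From now on we fix an optimal solution.

\begin{lemma}\label{lem:lp}
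$\Lambda\le k+2n/K$.
\end{lemma}
\begin{proof}
In an optimal forest, cut all edges entering hubs. This leaves at most $k+2n/K$ components, each within one class. We turn them into configurations, taking their intersections with the atoms as fragments.

A component inside one atom becomes an unflagged fragment. Any other component inside one piece becomes an unmarked trunk of that piece. Each remaining component~$A$ is rooted at a hub in both trees. Its nonempty intersections with pieces are clusters of $T_1|A$ or $T_2|A$, so the maximal ones partition~$A$. We make each maximal intersection a marked trunk of a piece that defines it. Fragments of trunks receive the appropriate flag.

No piece of either tree meets two trunks that come from the same component. Also, all subtrees in~(b) that come from a component~$A$ are contained in $T_1(A)$ or $T_2(A)$. Hence (b) holds, and in particular no flag occurs twice in an atom. Put $z_\gamma=1$ if $\gamma$ contains a marked trunk and $z_\gamma=0$ otherwise. In this integral solution each component contributes at most~1 to the objective.
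\end{proof}

\section{Rounding the linear program}

In this section we are given a partition of the pieces into \emph{groups}, each connected in~$G$ and of size at most~$R$. An atom is \emph{internal} if its two pieces are in the same group, and \emph{external} otherwise. The groups will be chosen in Section~\ref{sec:groups}.

\subsection{Constructing the forest}

We make the following independent random choices. Each group~$W$ draws its configurations from~$\mu_W$. A threshold $\theta\in[1/2,1]$ is drawn with
\[
\Pr[\theta<x]=1-\frac1{2x}\quad\text{for }\tfrac12\le x\le1,\qquad\text{so that }\Pr[\theta=1]=\tfrac12 .
\]
Finally, a fair coin selects the tree in which edges will be deleted. We describe the construction when this is~$T_2$; the other case is symmetric.

For an atom $C=P\cap Q$, with $P$ in~$T_1$ and $Q$ in~$T_2$, let $\sigma_C$ be the state drawn for~$P$ and $\sigma'_C$ the state drawn for~$Q$. If $C$ is internal, these are equal. If $C$ is external, they are independent and identically distributed. An external atom is \emph{lucky} if $\theta=1$ and both states consist of the single fragment~$C$ with flag~1. The other external atoms are \emph{unlucky}.

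{\bf Step 1.} Partition $X$ into the following \emph{blocks}:
\begin{itemize}
\item the trunks of the pieces of~$T_1$;
\item the unflagged fragments of the states~$\sigma_C$;
\item for each unlucky atom~$C$, the fragment of~$\sigma_C$ with flag~1, if there is one;
\item the trunks of the pieces of~$T_2$ with the unlucky atoms removed, if nonempty.
\end{itemize}
A block is marked if it comes from a marked trunk. Let $S_i(B)=T_i^+(B)$ if the block~$B$ is marked, and $S_i(B)=T_i(B)$ otherwise. By (b) for the pieces of~$T_1$, the trees $S_1(B)$ are edge-disjoint. The trees $S_2(B)$ may overlap.

{\bf Step 2.} Consider a piece~$Q$ of~$T_2$. The \emph{strands} of a state are the tree $T_2^+(F)$ for the fragment~$F$ with flag~2, if any, and the trees $T_2(F)$ for the other fragments. For an external atom $C\subseteq Q$, let $x_C(e)$ be the probability that the edge~$e$ lies in a strand of~$\sigma_C$.

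The \emph{internal strands} are the trees in~(b) for the configuration of~$Q$, after the leaves of all external atoms have been removed from the fragments and trunks. Let $x_0(e)$ be the probability that $e$ lies in an internal strand. Observation~\ref{obs:remove}, applied to the configuration of~$Q$, gives
\begin{equation}\label{eq:cap}
x_0(e)+\sum_{C\subseteq Q\text{ external}}x_C(e)\le1 .
\end{equation}
Let $\hat x(e)\le x_0(e)$ be the maximum, over the paths in~$Q$ that start with~$e$ and end at a leaf, of the minimum of~$x_0$ along the path.

Inside~$Q$, the trees $S_2(B)$ consist of the internal strands, the strands of the states~$\sigma_C$ of the external atoms, and any further edges that trunks need to reach lucky atoms. We delete edges from these trees by two rules.
\begin{itemize}
\item A strand of~$\sigma_C$, with $C$ external, keeps its edge~$e$ if $x_C(e)>\theta$, or if $x_C(e)\ge1-\theta$ and $e$ also lies in a strand of~$\sigma'_C$. Otherwise it loses~$e$.
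\item An internal strand keeps its edge~$e$ if $\hat x(e)\ge1-\theta$. Otherwise it loses~$e$.
\end{itemize}
If an atom is lucky, then neither its strand nor any internal strand loses an edge. After treating all pieces, split each block~$B$ into the nonempty leaf sets of the connected components of what remains of~$S_2(B)$. If $B$ is marked, the set that is still connected to the hub is marked, if it exists. All other sets are unmarked.

{\bf Step 3.} In each class, merge all marked sets into one. Call the resulting partition~$\cF$.

\begin{lemma}\label{lem:feasible}
$\cF$ is an agreement forest.
\end{lemma}
\begin{proof}
We first show that no edge~$e$ of a piece~$Q$ of~$T_2$ is kept twice. The strands of a single state~$\sigma_C$ are edge-disjoint by Observation~\ref{obs:remove}, because this state also occurs in some configuration of~$Q$. If $x_C(e)>\theta$ for some external~$C$, then all other terms of~\eqref{eq:cap} are less than $1-\theta$. Moreover $\theta<1$, so no atom is lucky. Hence only a strand of~$\sigma_C$ can keep~$e$. If there is no such~$C$, then an unlucky atom~$C$ keeps~$e$ only if $e$ lies in a strand of~$\sigma'_C$. The claim now follows from Observation~\ref{obs:remove}, applied to the configuration of~$Q$ and the fragments of the unlucky atoms.

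Define $S_i$ for the sets obtained in Step~2 as it was defined for blocks. We have shown that their trees~$S_2$ are edge-disjoint. If the deletions are made from the bottom up, then each one splits off a cluster of what remains of a block. By Observation~\ref{obs:cluster}, the trees~$S_1$ therefore stay edge-disjoint. All sets are subsets of blocks, and so they are compatible.

A marked set uses the top edge of every piece that it meets, so no piece meets two marked sets. Let $A$ be the union of the marked sets in one class. Every proper cluster of $T_i|A$ lies in one piece, and hence in one marked set. So $A$ is compatible. Finally, $T_i(A)$ is contained in the union of the trees~$S_i$ of these marked sets.
\end{proof}

\subsection{Counting the unmarked components}

Deleting $d$ edges from~$S_2(B)$ creates $d$ new connected components. Call a vertex of a strand \emph{stranded} if it is neither a leaf nor a hub and it loses all its edges in that strand. Such a vertex forms a connected component without leaves. The \emph{loss} of a family of strands is its number of deleted edges minus its number of stranded vertices. Step~2 increases the number of unmarked sets by at most the total loss.

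Define
\[
\delta(x)=\Pr[\theta<1-x],\qquad \lambda(x)=x\,\delta(x),\qquad
\ell(x)=\begin{cases}x-\dfrac{x^2}{2(1-x)}&\text{if }0\le x\le\frac12,\\[8pt] \dfrac{1-x}{2}&\text{if }\frac12\le x\le 1.\end{cases}
\]
If $x_C(e)=x$, then $\ell(x)$ is the probability that $e$ lies in a strand of~$\sigma_C$ and is deleted from it. We also use the functions
\[
\psi(x)=\frac{1-x}2-\ell(x),\qquad \varphi(x)=\frac{1-x}8-\lambda(x).
\]
For $x\ge1/2$ we have $\psi(x)=\lambda(x)=0$. For $x\le 1/2$,
\[
\psi(x)=\frac{(1-2x)^2}{2(1-x)},\qquad \varphi(x)=\frac{(1-3x)^2}{8(1-x)},\qquad \ell(x)=x(1-x)+x\lambda(x).
\]
Hence, on all of $[0,1]$, the function $\psi$ is nonincreasing, $\varphi\ge0$, and
\begin{equation}\label{eq:ell}
\ell(x)\le\tfrac98\,x(1-x).
\end{equation}

\begin{lemma}\label{lem:loss}
Let $Q$ be a piece of~$T_2$.
\begin{enumerate}
\item[(i)] For an external atom $C\subseteq Q$, the expected loss of the strands of~$\sigma_C$ is at most $V/2+\ell(t_2)$.
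\item[(ii)] The expected loss of the internal strands is at most $1/8$ times the expected number of internal strands that do not contain the hub.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ range over the vertices of~$Q$ below the hub, and let $e_v$ be the edge entering~$v$. For the family of strands under consideration, let $x_v$ be the probability that it contains~$e_v$, and $b_v$ the probability that it contains~$v$. No edge at~$v$ is used with probability more than~$b_v$. Also, $b_v-x_v$ is at most the probability that a strand is rooted at~$v$. So
\begin{equation}\label{eq:roots}
\sum_v(b_v-x_v)\le\mathbb E[\text{number of strands not containing the hub}].
\end{equation}

(i) Fix $\theta$ and a non-leaf vertex~$v$. The probability that some edge at~$v$ is kept is~$0$ if $b_v<1-\theta$. It is at most $b_v^2$ if $b_v\le\theta$, because $v$ must then lie in strands of both $\sigma_C$ and~$\sigma'_C$. In any case it is at most~$b_v$. Averaging over~$\theta$, it is at most $b_v-\ell(b_v)$. So $v$ is stranded with probability at least $\ell(b_v)$. At a leaf we have $b_v\in\{0,1\}$ and $\ell(b_v)=0$. The expected loss is therefore at most
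\[
\sum_v\bigl(\ell(x_v)-\ell(b_v)\bigr)=\frac12\sum_v(b_v-x_v)-\sum_v\bigl(\psi(x_v)-\psi(b_v)\bigr).
\]
All terms of the last sum are nonnegative. Keep only those on the path from the top edge to one leaf of~$C$. We have $\psi(x_v)\ge\psi(b_u)$ when $u$ is the parent of~$v$, and the top edge is used with probability~$t_2$. So these terms add up to at least $\psi(t_2)-\psi(1)=\psi(t_2)$. By~\eqref{eq:roots}, the expected loss is at most $(1+V-t_2)/2-\psi(t_2)=V/2+\ell(t_2)$.

(ii) We need only consider vertices with a leaf of an internal atom at or below them. Put $\hat x_v=\hat x(e_v)$. Let $M_v=1$ at a leaf, and otherwise let $M_v$ be the maximum of $\hat x_u$ over the children~$u$ of~$v$. Then $\hat x_v=\min\{x_v,M_v\}$ and $M_v\le b_v$. If $M_v<1-\theta$, then all edges at~$v$ are deleted. So the expected loss is at most $\sum_v\bigl(x_v\delta(\hat x_v)-b_v\delta(M_v)\bigr)$.

Whether $\hat x_v$ equals $M_v$ or~$x_v$, we have
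\[
x_v\delta(\hat x_v)-b_v\delta(M_v)\le\lambda(\hat x_v)-\lambda(M_v)\qquad\text{and}\qquad M_v-\hat x_v\le b_v-x_v .
\]
The expected loss is thus at most
\[
\frac18\sum_v(b_v-x_v)+\sum_v\bigl(\varphi(M_v)-\varphi(\hat x_v)\bigr).
\]
At a leaf, $\varphi(M_v)=0$. Every other term $\varphi(M_v)$ cancels against the term $\varphi(\hat x_u)$ of a child~$u$. Since $\varphi\ge0$, the second sum is at most zero, and~\eqref{eq:roots} completes the proof.
\end{proof}

\begin{lemma}\label{lem:unmarked}
The expected number of unmarked components of~$\cF$ is at most
\[
\sum_C L(C)+\frac{17}{16}\,U+\sum_{C\text{ internal}}\frac{L(C)}8+\sum_{C\text{ external}}f(C),
\]
where $f=\frac12V+\frac12\tau\bar V+\frac14\tau+\frac{13}{16}(\tau-t_1^2-t_2^2)$.
\end{lemma}
\begin{proof}
Let $p_i$ be the probability that the state of~$C$ is a single fragment with flag~$i$. Then $p_i\ge(t_i-V)_+$, and hence $p_i^2\ge t_i^2-2t_i\bar V$.

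Suppose that the coin selects~$T_2$. An external atom is lucky with probability $p_1^2/2$. So the expected number of unmarked blocks is at most $\sum_CL+U+\sum_{C\text{ external}}(t_1-p_1^2/2)$. By Lemma~\ref{lem:loss}, Step~2 adds at most $V/2+\ell(t_2)$ for each external atom, $L/8$ for each internal atom, and $1/8$ for each unmarked trunk of a piece of~$T_2$.

Now average over the coin. The trunks add $U/16$. By~\eqref{eq:ell}, an external atom adds at most
\[
\frac V2+\frac\tau2+\frac9{16}(\tau-t_1^2-t_2^2)-\frac{p_1^2+p_2^2}4\ \le\ f.\qedhere
\]
\end{proof}

\subsection{Counting the marked components}

A class contributes at most one marked component, and only if a marked trunk is drawn in it. Let $N_\gamma$ be the expected number of marked trunks in the class~$\gamma$, and put
\[
h(z)=\min\Bigl\{\frac1{12},\frac{1-z}8\Bigr\}.
\]
If $z_\gamma=0$ then $N_\gamma=0$, and we read all quotients by~$z_\gamma$ below as zero.

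\begin{lemma}\label{lem:marked}
The probability that a marked trunk is drawn in~$\gamma$ is at most $1.49z_\gamma+h(z_\gamma)N_\gamma/z_\gamma$.
\end{lemma}
\begin{proof}
Write $z=z_\gamma>0$, $h=h(z)$ and $y=1-z$. Let $q_W$ be the probability that group~$W$ draws such a trunk. Then $q_W\le z$ by~\eqref{eq:z}, and $\sum_W q_W\le N_\gamma$. By independence it suffices to prove
\[
1-\prod_W(1-q_W)\le1.49z+\frac hz\sum_Wq_W .
\]
Both sides are affine in each~$q_W$, so we may assume that $q_W\in\{0,z\}$. We then need $1-y^j\le1.49z+jh$ for all integers $j\ge0$.

This is clear for $j\le1$. For $j\ge 2$ it reads $1.49y-y^j-jh\le0.49$, and we use
\[
\max_{y\ge0}\,(\beta y-y^j)=\beta(1-1/j)(\beta/j)^{1/(j-1)}\qquad(\beta>0).
\]
For $j=2,3,4$ and $\beta=1.49$, these maxima are less than $0.56$, $0.71$ and $0.81$, and so less than $0.49+j/12$. For $\beta=1.49-j/8$ they are less than $0.39$, $0.46$ and $0.47$. This settles $j\le4$ for both possible values of~$h$.

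For $j\ge4$, passing from $j$ to $j+1$ increases $1-y^j$ by at most $y^4z$. This is at most~$h$, because $y^4z\le256/3125<1/12$ and $y^3z\le27/256<1/8$.
\end{proof}

\section{Choosing the groups}\label{sec:groups}

We first distribute the trunks over the atoms and prove an inequality for a single atom. Then we choose the groups and add up.

\subsection{An inequality for each atom}

Let $Q$ be a piece of~$T_2$. Since every fragment with flag~2 uses the top edge, $\sum_{C\subseteq Q}t_2(C)\le1$. For each possible marked trunk of~$Q$ we can therefore divide one unit among the atoms that meet the trunk, so that each such atom~$C$ gets at least $t_2(C)$. Let $a_1(C)$ be the expected amount that $C$ gets. Let $g_1(C)$ be the probability that $C$ meets a marked trunk of~$Q$. Define $a_2$ and~$g_2$ symmetrically, using the pieces of~$T_1$, and put $a=a_1+a_2$. Then
\begin{equation}\label{eq:a}
t_2g_1+t_1g_2\le a\le g_1+g_2,\qquad \sum_{C\in\gamma}a(C)=N_\gamma .
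\end{equation}
A configuration of~$Q$ has at most one marked trunk or fragment with flag~2 in total. This gives the first of the inequalities
\begin{equation}\label{eq:top}
\sum_{C\subseteq Q}\bigl(t_2(C)+a_1(C)\bigr)\le1,\qquad
\sum_{C\subseteq Q,\ C\in\gamma}a(C)\le z_\gamma,\qquad
g_1(C)+g_2(C)\le z_\gamma\quad(C\in\gamma).
\end{equation}
For the other two, let $W$ consist of~$Q$ and its neighbours in~$G$. Consider the event that $Q$ has a marked trunk in~$\gamma$ and, for each atom $P\cap Q\in\gamma$, the event that it meets a marked trunk of~$P$. Under~$\mu_W$ these events are mutually exclusive, since each of them occupies the top edge of~$Q$. By~\eqref{eq:z}, their probabilities add up to at most~$z_\gamma$, and both inequalities follow. The symmetric inequalities hold for the pieces of~$T_1$.

For an atom in the class~$\gamma$, write $z=z_\gamma$ and define
\[
r=(t_1-g_1)\Bigl(0.3\,t_2+\frac a{8z}\Bigr)+(t_2-g_2)\Bigl(0.3\,t_1+\frac a{8z}\Bigr).
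\]
For $C\subseteq Q$, the factor $t_1-g_1$ is nonnegative and at most the expected number of unmarked trunks of~$Q$ in~$\gamma$. By~\eqref{eq:top}, the factors that multiply it add up to at most $0.3+0.125$ over the atoms of~$Q$ in~$\gamma$. The second term is symmetric, so
\begin{equation}\label{eq:r}
\sum_Cr(C)\le0.425\,U .
\end{equation}

Finally, put $s=1-\tau$, $m=t_1t_2$, $\bar L=s+\bar V=\min\{L,1\}$ and $L^*=L-\bar L=V-\bar V$, and define
\[
w=\frac\tau4-\frac s8+\frac{13}{16}(\tau s+2m),\qquad \omega=w_++\Bigl(\frac38+\frac\tau2\Bigr)\bar V .
\]
Since $\tau-t_1^2-t_2^2=\tau s+2m$, we have
\begin{equation}\label{eq:f}
f\le\frac{L^*}2+\frac{\bar L}8+\omega,\qquad \frac L8=\frac{L^*}2+\frac{\bar L}8-\frac38L^* .
\end{equation}
Moreover $0\le\omega\le4$, because $\bar V\le\tau\le2$ and $\tau s+2m\le1/2$.

\begin{lemma}\label{lem:atom}
Every atom satisfies $\ \bar L/8+(s-a)_+\,\omega+h(z)\,a/z\le0.49\bar L+r$.
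\end{lemma}
\begin{proof}
Let $\eta=\frac az\bigl(h(z)-\frac18(\tau-g_1-g_2)\bigr)$. By \eqref{eq:a} and~\eqref{eq:top}, we have $a\le z$ and $\tau-g_1-g_2\ge1-s-z$. The two bounds in the definition of~$h$ therefore give
\[
\eta\le\frac{s_+}8\qquad\text{and}\qquad\eta\le\frac{a+(s-\frac13)_+}8 .
\]
By~\eqref{eq:a} we also have $t_2(t_1-g_1)+t_1(t_2-g_2)\ge(2m-a)_+$. It thus suffices to prove
\begin{equation}\label{eq:goal}
\bar L/8+(s-a)_+\,\omega+\eta\le0.49\bar L+0.3\,(2m-a)_+ .
\end{equation}

{\bf Case 1.} $s\le a$. The left side of~\eqref{eq:goal} is at most $\bar L/8+s_+/8\le\bar L/4$.

In the remaining cases $0\le a<s$. Substituting $\bar L=s+\bar V$, the coefficient of~$\bar V$ on the left is at most $\frac18+s(\frac38+\frac\tau2)=\frac12+\frac\tau8-\frac{\tau^2}2$.

{\bf Case 2.} $a<s$ and $\tau<1/3$. Here $\tau s+2m\le\tau-\tau^2/2\le5/18$, so $w\le0.226$. The left side is at most $0.508\bar V+0.476s$. This is at most $0.49\bar L$, because $\bar V\le\tau\le s/2$.

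{\bf Case 3.} $a<s$ and $\tau\ge1/3$. Now $s\le2/3$, the coefficient of~$\bar V$ is less than $0.49$, and
\[
w=\tfrac14+\tfrac7{16}s-\tfrac{13}{16}s^2+\tfrac{13}8m\ \ge\ 0 .
\]
We show that, for all $a\in[0,s]$,
\[
(s-a)w+\frac{a+(s-\frac13)_+}8\le0.365s+0.3\,(2m-a)_+ .
\]
Both sides are piecewise linear in~$a$, so it is enough to check $a=s$, $a=0$ and $a=2m$. For $a=s$ the left side is at most~$s/4$. Put
\[
D=s\bigl(0.115-\tfrac7{16}s+\tfrac{13}{16}s^2\bigr)-\tfrac18\bigl(s-\tfrac13\bigr)_+,\qquad c=\tfrac18(13s^2+6s-2).
\]
For $a=0$ the inequality reads $m(\frac{13}8s-\frac35)\le D$. For $a=2m$ it reads $cm-\frac{13}4m^2\le D$. So it suffices to prove
\begin{equation}\label{eq:two}
m\bigl(\tfrac{13}8s-\tfrac35\bigr)\le D\qquad\text{and}\qquad (c_+)^2/13\le D .
\end{equation}
If $s\le1/3$, then $D\ge0.05s$, $\frac{13}8s<\frac35$ and $c\le\frac34s$. These imply~\eqref{eq:two}.

Let $1/3\le s\le2/3$. Then $D=\frac1{24}-\frac s{100}-\frac1{16}s^2(7-13s)$. As $s^2(7-13s)\le0.301$, we get $D\ge0.016$. On the other hand $m\le(1-s)^2/4$, and
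\[
\tfrac14(1-s)^2\bigl(\tfrac{13}8s-\tfrac35\bigr)\le\tfrac{13}{32}\cdot\tfrac4{27}\cdot\bigl(\tfrac{41}{65}\bigr)^3<0.016 .
\]
This proves the first part of~\eqref{eq:two}. For the second, write $s=\frac12+u$ with $|u|\le\frac16$. Then
\begin{align*}
D-\frac{c^2}{13}&=\frac{277}{9600}+\frac{259}{1600}u+\frac{25}{32}u^2+\frac{13}{16}u^3-\frac1{13}\Bigl(\frac{17}{32}+\frac{19}8u+\frac{13}8u^2\Bigr)^2\\
&\ge0.007-0.033|u|+u^2\bigl(0.214-0.219|u|-0.204u^2\bigr)\\
&\ge0.007-0.033|u|+0.17u^2 .
\end{align*}
The last quadratic has negative discriminant, and so it is positive.
\end{proof}

\subsection{From a matching to the groups}

For a set~$I$ of atoms, define
\[
\Delta(I)=\sum_{C\notin I}\omega(C)-\frac38\sum_{C\in I}L^*(C).
\]
Enlarging $I$ does not increase~$\Delta(I)$. Call a piece of~$T_2$ \emph{heavy} if it contains an atom with $L>\sqrt K$, and let $H$ be the number of heavy pieces.

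\begin{lemma}\label{lem:groups}
In polynomial time we can find groups whose set~$I$ of internal atoms satisfies
\[
\Delta(I)\le\sum_C(s-a)_+\,\omega-\frac{H\sqrt K}{100}+\frac nK .
\]
\end{lemma}
\begin{proof}
We first let each piece select at most one of its atoms. For $C=P\cap Q$, put weight $t_1+a_2$ on the pair $(P,C)$ and weight $t_2+a_1$ on the pair $(Q,C)$. By~\eqref{eq:top}, each piece has total weight at most~1. Each atom has total weight $\tau+a$, which we scale down to~1 if it is larger. This is a fractional matching between pieces and atoms, and it leaves an amount $(s-a)_+$ of each atom uncovered. As the bipartite matching polytope is integral, we can compute a matching whose unmatched atoms have total $\omega$-value at most $\sum_C(s-a)_+\omega$. Each matched piece selects its partner.

Next, each heavy piece abandons its selection and selects one of its atoms with $L>\sqrt K$. These atoms are distinct, and each abandoned atom has $\omega\le4$. Since $\frac38(\sqrt K-1)-4\ge\sqrt K/100$, the set~$I_0$ of selected atoms satisfies
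\[
\Delta(I_0)\le\sum_C(s-a)_+\,\omega-H\sqrt K/100 .
\]

Consider the spanning subgraph of~$G$ with edge set~$I_0$. Each of its connected components has at most as many edges as vertices. A connected component with at most~$R$ vertices becomes a group. One with $N>R$ vertices is turned into a rooted tree by removing at most one edge. From this tree we repeatedly detach a lowest subtree with at least $4K^2$ vertices. Since all degrees are at most~$K$, these subtrees and the final remainder have at most~$R$ vertices each, and they become groups.

This removes at most $1+N/(4K^2)\le N/(2K^2)$ edges. In total, at most $n/K^2$ atoms of~$I_0$ are external. Each of them increases~$\Delta$ by at most $4+\frac38K\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kernel} we may assume that $n\le223k$. If $n<223\cdot10^8$, we solve the instance by exhaustive search. So assume that $k\ge10^8$. Solve the linear program, choose the groups by Lemma~\ref{lem:groups}, and construct~$\cF$. By Lemma~\ref{lem:feasible} it is an agreement forest.

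Lemmas \ref{lem:unmarked} and~\ref{lem:marked}, with \eqref{eq:a} and~\eqref{eq:f}, give
\[
\mathbb E|\cF|\le\sum_C\Bigl(L+\frac{L^*}2+\frac{\bar L}8+\frac{h(z)\,a}z\Bigr)+\Delta(I)+\frac{17}{16}U+1.49\sum_\gamma z_\gamma .
\]
Now apply Lemma~\ref{lem:groups}, Lemma~\ref{lem:atom} and~\eqref{eq:r}. Since $\frac{17}{16}+0.425<1.49$, we obtain
\[
\mathbb E|\cF|\le1.49\Lambda+\frac1{100}\Bigl(\sum_CL^*-H\sqrt K\Bigr)+\frac nK .
\]
In a piece of~$T_2$ that is not heavy, every atom has $L^*\le(1-1/\sqrt K)L$. In a heavy piece~$Q$ we have $\sum_{C\subseteq Q}L\le K$, and so $\sum_{C\subseteq Q}L^*-\sqrt K\le(1-1/\sqrt K)\sum_{C\subseteq Q}L$. The expression in parentheses is therefore at most $(1-10^{-5})\Lambda$. With Lemma~\ref{lem:lp},
\[
\mathbb E|\cF|\le\bigl(\tfrac32-10^{-7}\bigr)\Lambda+\frac nK\le\bigl(\tfrac32-10^{-7}\bigr)k+\frac{4n}K\le\bigl(\tfrac32-10^{-8}\bigr)k .
\]

To remove the randomness, try both outcomes of the coin and all of the $O(n)$ essentially different values of~$\theta$. The quantity whose expectation we bounded is the number of unmarked sets plus the number of classes in which a marked trunk is drawn. The number of unmarked sets arising from the blocks of one piece depends only on the samples for that piece and its neighbours in~$G$. The probability that a class has no marked trunk is a product over the groups. So all conditional expectations can be computed in polynomial time, and we can fix the samples one group at a time without increasing the expectation.

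The resulting forest has at most $(\frac32-10^{-8})k$ components. As $k\ge10^8$, it satisfies $|\cF|-1\le(\frac32-10^{-9})(k-1)$.
\end{proof}

\section{Conclusions and open problems}

We have shown that Nonbinary \maf can be approximated within a factor $3/2$, whatever the outdegrees of the two trees. We have not determined the best possible ratio. By APX-hardness it is greater than~1 unless $\mathrm{P}=\mathrm{NP}$, and by our proof it is less than~$3/2$.

The bottleneck in the analysis is the term $V/2$ in Lemma~\ref{lem:loss}. It arises because an external atom is compared with one independent sample of its piece. A rounding in which competing external atoms also take account of each other's samples might do substantially better. It would also be interesting to know whether large outdegrees make \maf strictly harder to approximate, a question raised in~\cite{IKLS}, and whether a ratio below~2 for nonbinary trees can be reached by an algorithm that is fast enough to implement.

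\end{document}
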